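\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Mn}{\ol{2M}_{\bn}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tri}{\null\hfill$\triangle$}

\begin{document}

\title{The compactified moduli space of marked vertical lines in $\bC^2$
as an incidence variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bottman and Oblomkov compactified the moduli space of marked vertical lines
in $\bC^2$ by a proper variety $\Mn$ with toric singularities, which maps to
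$\ol M_{0,r+1}$. We give a short proof of their theorem. We identify $\Mn$
with the solution set of a system of bilinear equations in a product of
projective spaces, and recover the gluing charts by dehomogenizing these
equations. The proof also shows that $\Mn$ is projective and a local
complete intersection.
\end{abstract}

\maketitle

\section{Introduction}

For $r\geq1$ and $\bn\in\bZ_{\geq0}^r\setminus\{\mathbf 0\}$, let $2M_\bn$ be
the space of configurations of $r$ distinct vertical lines in $\bC^2$, the
$i$-th of which carries $n_i$ distinct marked points, modulo translations and
dilations. Building on Bottman's work in the real case \cite{B1,B2}, Bottman
and Oblomkov \cite{BO} enlarged $2M_\bn$ to a set $\Mn=\Mn^\bC$ of
\emph{stable plane-trees}, and defined charts on it by gluing.

In this paper we reprove their main result, \cite[Thm.~1.1]{BO}, in a
slightly stronger form.

\begin{theorem}\label{thm:main}
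The gluing charts recalled in \S\ref{ss:atlas} make $\Mn$ an irreducible
projective, hence proper, complex variety with toric singularities. More
precisely, the domain of each chart is Zariski-open in a normal affine toric
variety which is a complete intersection. There is a morphism
$\pi\colon\Mn\to\ol M_{0,r+1}$ whose restriction to the dense open subset
$2M_\bn$ records the positions of the lines.
\end{theorem}

\noindent
When $r=1$, the target of $\pi$ is understood to be a point.

The idea is to record the shape of every subconfiguration. Let
$I=\{1,\dots,r\}$ index the lines, let $P$ index the marked points, and let
$\ell\colon P\to I$ send each point to its line. A \emph{bracket} is a
nonempty set $J\subset I\sqcup P$ with $\ell(J\cap P)\subset J$. We view
$\xi\in\bC^J$ as a configuration in which collisions are allowed: the line
$i$ has abscissa $\xi(i)$, and the point $p$ is at $(\xi(\ell(p)),\xi(p))$.
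Let $V_J$ be the quotient of $\bC^J$ by translations, i.e.\ by the functions
that are constant on each of $J\cap I$ and $J\cap P$. We call $J$
\emph{trivial} if $V_J=0$, which means that $J=\{i\}$ or $J=\{p,\ell(p)\}$.
A \emph{shape} of $J$ is a one-dimensional subspace $L_J\subset V_J$. Using
the restriction maps $V_J\to V_K$, we define the set of compatible shapes:
\begin{equation}\label{eq:Y}
Y:=\Bigl\{(L_J)\in\prod_{J\text{ nontrivial}}\bP(V_J)\;\Big|\;
L_J|_K\subset L_K\text{ for all nontrivial }K\subset J\Bigr\}.
\end{equation}
Each condition is the vanishing of some $2\times2$ minors, so $Y$ is closed.
We give it the reduced structure.

We show that the points of $Y$ are exactly the stable plane-trees, and that
every gluing chart is an open immersion into $Y$. Regularity of the
transition maps, separatedness and properness then need no further argument.
The local models are toric because they are built from affine space by
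repeatedly adjoining two variables whose product is a given monomial. For
instance, the quadric cone of \cite[Ex.~3.9]{BO} arises from $\bC[h]$ by
adjoining $t_1h_1=h$ and then $t_2h_2=h$.

The paper is organized as follows.
\begin{enumerate}
\item[\bf\S\ref{s:def}:]
We recall the set $\Mn$ and its charts, and rewrite the equations of the
local models in quadratic form.

\medskip

\item[\bf\S\ref{s:proof}:]
We identify $\Mn$ with $Y$ and prove Thm.~\ref{thm:main}.
\end{enumerate}

\subsection{Earlier work}

The argument of \cite{BO} inverts each chart by induction, examines the
transition maps, and obtains separatedness and properness by comparing the
analytic topology with a Gromov topology modeled on \cite{B2}. These steps
are carried out there for $\ol M_{0,r+1}$, and transferred to $\Mn$ by
analogy. Normality is deduced from a special generating set for a lattice of
relations, together with an integrality lemma for linear inequalities. We
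know of no other proof for general $\bn$. We take only definitions from
\cite{BO}.

Several ideas below are borrowed. Compatible shapes are an adaptation of the
compatible screens of Fulton and MacPherson \cite{FM}, which Chen, Gibney and
Krashen \cite{CGK} used for points in affine space modulo translation and
dilation. Reading coordinates off from the factors indexed by a nested family
follows De Concini and Procesi \cite{DP}. Ma'u and Woodward \cite{MW} used an
embedding by cross-ratios to show that the space of stable scaled lines,
which corresponds to $\bn=(n,0)$, is projective with toric singularities. A
description of $\Mn$ by blowups, and the local complete intersection
property, were announced without proof in \cite[\S4]{BO}. Building toric
complete intersections by successively factoring monomials is the
construction underlying Nakajima's classification \cite{N}.

We quote two standard facts. The second serves only to identify the target of
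$\pi$.
\begin{enumerate}
\item[(F1)]
Let $M$ be a finitely generated submonoid of a lattice $\Lambda$. Suppose
that $M$ is \emph{saturated}: if $m\in\Lambda$ and $km\in M$ for some
$k\geq1$, then $m\in M$. Then $\Spec\bC[M]$ is a normal affine toric variety
\cite[Thms.~1.1.17 and 1.3.5]{CLS}.
\item[(F2)]
Regard $M_{0,r+1}$ as the space of $r$ distinct points $x\in\bC^I$ modulo
translation and dilation, and embed it in
$\prod_{J\subset I,\,\#J\geq2}\bP(V_J)$ by $x\mapsto(\bC x|_J)$. Its closure
is $\ol M_{0,r+1}$ \cite[\S4.3]{DP}.
\end{enumerate}

\section{Definition of $\Mn$ and of its atlas}\label{s:def}

In this section we restate the definitions of \cite[\S\S3.1--3.2]{BO}. Trees
are rooted, with the root at the top, and carry no planar structure. A vertex
is \emph{interior} if it has a child. We write $u\leq v$ if $u$ equals $v$ or
lies below it, and we set $[u,v):=\{w\mid u\leq w<v\}$ and
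$(u,v):=\{w\mid u<w<v\}$.

\subsection{Definition of $\Mn$ as a set}

\begin{definition}
A \emph{tree-pair} $2T$ consists of a tree $T_s$ with leaves $I$, a tree
$T_b$ with leaves $P$, and a map on vertices $f\colon T_b\to T_s$ which
extends $\ell$ and sends root to root. Every interior vertex of $T_s$ must
have at least two children. Every interior vertex $\alpha$ of $T_b$ must be
of one of the following types.
\begin{itemize}
\item \emph{Fused:} $\alpha$ has at least two children, and $f$ sends each of
them to $f(\alpha)$. We call $f(\alpha)$ the \emph{seam} of $\alpha$.
\item \emph{Split:} $f$ sends each child of $\alpha$ to a child of
$f(\alpha)$. We call all the children of $f(\alpha)$ the \emph{seams} of
$\alpha$. \tri
\end{itemize}
\end{definition}

\noindent
These are the stable tree-pairs of \cite[Def.~3.1]{BO}, with the seam
vertices of $T_b$ suppressed. Fused and split vertices are the elements of
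$V^1_{\rm comp}$ and $V^{\geq2}_{\rm comp}$, respectively. We use
$\rho,\sigma$ for vertices of $T_s$, $\alpha,\beta,\gamma$ for vertices of
$T_b$, and $u,v,w$ for vertices of either tree.

\begin{definition}
A \emph{screen} at an interior vertex $\rho$ gives each child of $\rho$ a
position in $\bC$. A \emph{screen} at an interior vertex $\alpha$ realizes
each seam of $\alpha$ as a vertical line in $\bC^2$, and gives each child
$\beta$ a position on the seam $f(\beta)$. A \emph{weak plane-tree} is a
tree-pair with a screen at every interior vertex, each screen being taken up
to translation and dilation, such that:
\begin{itemize}
\item[] {\sc (seams)} If $\alpha$ is split, the abscissae of its seams agree
with the screen at $f(\alpha)$ up to translation and dilation.
\end{itemize}
It is a \emph{stable plane-tree} if moreover:
\begin{itemize}
\item[] {\sc (distinct)} In each screen, distinct children have distinct
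positions.
\end{itemize}
We write $\Mn$ for the set of isomorphism classes of stable plane-trees.
Those in which each tree has at most one interior vertex form the subset
$2M_\bn$. \tri
\end{definition}

\noindent
In \cite[Def.~3.7]{BO} the agreement in {\sc (seams)} is exact, and
reparametrizations are required to preserve it. The isomorphism classes are
the same, since each split screen can be moved into exact agreement.

\subsection{Definition of the atlas}\label{ss:atlas}

\begin{definition}
A \emph{slice} of $2T$ is a choice of a child $v^0$ of every interior vertex
$v$, and of a second child $v^1$ if $v$ is not split. Given a slice,
introduce a variable $c_u$ for every non-root vertex $u$, subject to
\begin{equation}\label{eq:slice}
c_{v^0}=0,\qquad c_{v^1}=1,
\end{equation}
and a \emph{gluing parameter} $t_u$ for every interior non-root vertex $u$.
Set $t_u:=0$ if $u$ is a leaf, and write $t_S:=\prod_{u\in S}t_u$. Let
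$\wt X$ be the affine scheme defined by the \emph{coherences}
\begin{align}
t_{[\alpha_1,\alpha)}&=t_{[\alpha_2,\alpha)}
&&\text{for $\alpha$ fused and $\alpha_1,\alpha_2<\alpha$ split, with }
f(\alpha_1)=f(\alpha_2)=f(\alpha),\label{eq:C1}\\
t_{f(\alpha)}&=t_{[\alpha,\hat\alpha)}
&&\text{for $\alpha$ split, with $f(\alpha)$ not the root,}\label{eq:C2}
\end{align}
where $\hat\alpha$ is the lowest split vertex strictly above $\alpha$. \tri
\end{definition}

\noindent
The parameters $t_\alpha$ and $t_\rho$ are called $a_\alpha$ and $b_\rho$ in
\cite{BO}.

The coherences simplify once we name the common value in \eqref{eq:C1}. If
$f(\alpha)$ is a leaf, set $h_\alpha:=0$. Otherwise every path from $\alpha$
down to a leaf meets a split vertex $\alpha'$ with $f(\alpha')=f(\alpha)$,
and we set $h_\alpha:=t_{[\alpha',\alpha)}$. In particular $h_\alpha=1$ if
$\alpha$ is split. For every child $\beta$ of $\alpha$ we then have
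\begin{equation}\label{eq:H}
t_\beta h_\beta=g_\beta,\qquad\text{where}\quad
g_\beta:=\begin{cases}
h_\alpha&\text{if $\alpha$ is fused,}\\
t_{f(\beta)}&\text{if $\alpha$ is split.}
\end{cases}
\end{equation}
When $f(\beta)$ is a leaf, this reads $0=0$. Conversely, regard the
$h_\alpha$ with $\alpha$ fused and $f(\alpha)$ interior as new variables. By
induction from the bottom, the fused instances of \eqref{eq:H} say exactly
that $h_\alpha=t_{[\alpha',\alpha)}$ for all $\alpha'$ as above. The split
instances then become \eqref{eq:C2}. Thus \emph{$\wt X$ is also the scheme
defined by \eqref{eq:H} in the variables $(c,t,h)$.}

We turn to gluing. Fix $(c,t)\in\wt X$. The numbers $c_u$ define a screen at
each interior vertex, in which a child $u$ has a position $z_u$. In $T_s$ we
take $z_\sigma:=c_\sigma$. In $T_b$ we put the seam of a fused vertex at
abscissa $0$ and the seam $\sigma$ of a split vertex at abscissa $c_\sigma$,
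and we let $z_\beta$ be the point of height $c_\beta$ on the seam $f(\beta)$.
Gluing inserts the screen at $u$ into the screen at its parent by the map
$z\mapsto z_u+t_uz$. Accordingly, for $u\leq v$ we set
\[
z_{uv}:=\sum_{w\in[u,v)}t_{(w,v)}\,z_w,\qquad
c_{uv}:=\sum_{w\in[u,v)}t_{(w,v)}\,c_w.
\]
The $z_{uv}$ are the gluing polynomials of \cite[Defs.~2.8 and 3.10]{BO}.
Splitting the sum gives
\begin{equation}\label{eq:rec}
c_{uv}=c_{wv}+t_{[w,v)}\,c_{uw}\qquad(u\leq w\leq v),
\end{equation}
and likewise for $z_{uv}$.

Say that $v$ \emph{survives} if it is a root or $t_v=0$. In both trees, merge
every other vertex into the lowest surviving vertex above it. Give the
contracted trees the following screens: a child $u$ of $v$ is placed at
$z_{uv}$, and a seam $\sigma$ of $\alpha$ is placed at abscissa
$h_\alpha c_{\sigma f(\alpha)}$. Call the result $\varphi(c,t)$.

\begin{lemma}\label{lem:glue}
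With the restriction of $f$ to the surviving vertices, $\varphi(c,t)$ is a
weak plane-tree.
\end{lemma}

\begin{proof}
If $\alpha$ survives then so does $f(\alpha)$: either $f(\alpha)$ is a root
or a leaf, or $t_\alpha$ is a factor of $t_{f(\alpha)}$ by \eqref{eq:C2}. Now
let $\alpha$ be a surviving interior vertex. If $h_\alpha=0$, then $\alpha$
and all vertices merged into it are fused, so $\alpha$ is fused after
contraction. Suppose $h_\alpha\neq0$, and let $\beta$ be a child of $\alpha$
after contraction. Then $f(\beta)\neq f(\alpha)$, as otherwise $t_\beta=0$
would be a factor of $h_\alpha$. For $\sigma\in(f(\beta),f(\alpha))$,
\eqref{eq:C2} expresses $t_\sigma$ as a product of parameters $t_\gamma$ with
$\gamma\in(\beta,\alpha)$, so $\sigma$ does not survive. Hence $\alpha$ is
split after contraction, and {\sc (seams)} holds with dilation factor
$h_\alpha$.

To see that children lie on their seams, we check by induction that
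$z_{\beta\alpha}$ has abscissa $h_\alpha c_{f(\beta)f(\alpha)}$ for all
$\beta\leq\alpha$ in $T_b$. Both vanish if $\beta=\alpha$. Otherwise let
$\gamma\geq\beta$ be a child of $\alpha$, so that
$z_{\beta\alpha}=z_\gamma+t_\gamma z_{\beta\gamma}$. By \eqref{eq:H}, its
abscissa is $0+h_\alpha c_{f(\beta)f(\alpha)}$ if $\alpha$ is fused, and
$c_{f(\gamma)}+t_{f(\gamma)}c_{f(\beta)f(\gamma)}=c_{f(\beta)f(\alpha)}$ if
$\alpha$ is split.
\end{proof}

\begin{definition}
Let $X\subset\wt X$ be the set of points at which $\varphi(c,t)$ satisfies
{\sc (distinct)}. The \emph{gluing chart} of the sliced tree-pair $2T$ is
$\varphi\colon X\to\Mn$. \tri
\end{definition}

The charts cover $\Mn$. Indeed, given a stable plane-tree, choose a slice of
its tree-pair. Translate and dilate each non-split screen so that
\eqref{eq:slice} holds. Then move each split screen into exact agreement with
the corresponding screen of $T_s$, and translate it vertically so that
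\eqref{eq:slice} holds there too. This presents the plane-tree as
$\varphi(c,0)$.

\begin{remark}
Three details of the atlas in \cite{BO} need comment.
\begin{enumerate}
\item Charts are written out there only for zero-dimensional tree-pairs, for
which \eqref{eq:slice} fixes every $c_u$. The other charts are mentioned in a
footnote. We include them because they are needed to cover $\Mn$. For
$\bn=(1,1)$, the only zero-dimensional tree-pair has a fused root with two
split children, and its charts miss the configuration whose two points have
equal height.
\item \cite[Def.~3.8]{BO} also requires $f(\alpha^0)=f(\alpha)^0$ for split
$\alpha$. This cannot be arranged in the example just given. Dropping it only
adds charts.
\item Our description of $X$ is the one stated after
\cite[Def.~3.11]{BO}. The formula in \cite[Def.~3.10]{BO} does not list
collisions between marked points on different lines. These must also be
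removed for $\varphi$ to take values in $\Mn$, as is done in
\cite[Ex.~3.12]{BO}.
\end{enumerate}
With the domains so understood, every chart of \cite{BO} is one of ours. \tri
\end{remark}

\section{Construction of $\Mn$ via compatible shapes}\label{s:proof}

In this section we establish three facts: $\Mn$ is in bijection with $Y$, the
charts are open immersions, and the local models are toric. We first explain
how they imply the theorem.

\begin{proof}[Proof of Thm.~\ref{thm:main}]
By Lemma~\ref{lem:toric}, each $\wt X$ is a normal affine toric variety and a
complete intersection. Lemma~\ref{lem:bij} gives a bijection
$\Phi\colon\Mn\to Y$. By Lemma~\ref{lem:chart}, each $X$ is open in $\wt X$,
and $\Phi\circ\varphi$ is an isomorphism from $X$ onto an open subset of $Y$.
These open subsets cover $Y$. Hence the transition maps are morphisms, and
the space that the atlas defines is $Y$, which is projective. The open
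subsets are irreducible, and any two of them meet by Lemma~\ref{lem:chart},
so $Y$ is irreducible.

The subset $2M_\bn$ is the image of a chart with no gluing parameters, so it
is open and dense. On it, $\Phi$ sends a configuration $\xi$ to
$(\bC\xi|_J)_J$. Let $\pi$ be the projection from $Y$ to the factors with
$J\subset I$. It sends a configuration in $2M_\bn$ to the point of
$M_{0,r+1}$ given by its lines. By density and (F2), it maps $Y$ to
$\ol M_{0,r+1}$.
\end{proof}

\subsection{We identify $\Mn$ with $Y$ as a set}

Brackets are of two \emph{kinds}: $J$ is a \emph{1-bracket} if $J\subset I$,
and a \emph{2-bracket} otherwise. We define the \emph{clusters} of
$\xi\in V_J$ as follows. If $J$ is a 1-bracket, they are the level sets of
$\xi$. If $J$ is a 2-bracket, there is one cluster for each $z\in\bC^2$
occupied by a marked point, consisting of the marked points at $z$ and the
lines through $z$. For a bracket $K\subset J$ of the same kind as $J$,
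\begin{equation}\label{eq:cluster}
\xi|_K=0\iff K\text{ is contained in a cluster of }\xi.
\end{equation}

Fix a tree-pair. Its vertices determine brackets
\[
J_\rho:=\{i\in I\mid i\leq\rho\},\qquad
J_\alpha:=J_{f(\alpha)}\sqcup\{p\in P\mid p\leq\alpha\}.
\]
We have $J_u\subsetneq J_v$ for $u<v$, and $J_v$ is trivial exactly when $v$
is a leaf. Let $J$ be a nontrivial bracket. The vertices $v$ for which $J_v$
contains $J$ and is of the same kind as $J$ include a root, and they all lie
above a common leaf. So there is a lowest one, which we denote by $v(J)$. It
is interior, and $v(J_v)=v$ for interior $v$.

A screen at $v$ defines a vector $\xi_v\in V_{J_v}$. Namely, put each leaf
below $v$ at the position of the child above it; if $v\in T_b$, also put each
line of $J_v$ at the position of the seam above it. The vector $\xi_v$
determines the screen up to translation.

\begin{lemma}\label{lem:distinct}
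A weak plane-tree is stable if and only if
\begin{equation}\label{eq:N}
\xi_{v(J)}|_J\neq0\quad\text{for every nontrivial bracket }J.
\end{equation}
In that case, the clusters of $\xi_v$ are the brackets $J_u$ of the children
$u$ of $v$.
\end{lemma}

\begin{proof}
Assume {\sc (distinct)}. By {\sc (seams)}, the seams in each screen are also
distinct, so the clusters are as claimed. No child $u$ of $v(J)$ has
$J\subset J_u$, so \eqref{eq:cluster} gives \eqref{eq:N}. Conversely, if two
children $u,u'$ of $v$ have the same position, then $J=J_u\cup J_{u'}$
satisfies $v(J)=v$ and $\xi_v|_J=0$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let vectors $\xi_v\in V_{J_v}$ be given for all interior vertices $v$ of a
tree-pair. Suppose that they satisfy \eqref{eq:N} and
\begin{equation}\label{eq:P}
\xi_v|_{J_w}\in\bC\xi_w\quad
\text{whenever $w$ is interior and is either a child of $v$ or equal to $f(v)$.}
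\end{equation}
Then exactly one $L\in Y$ has $L_{J_v}=\bC\xi_v$ for all interior $v$, namely
$L_J=\bC\xi_{v(J)}|_J$.
\end{lemma}

\begin{proof}
The formula is forced by \eqref{eq:Y} and \eqref{eq:N}. To see that it
defines a point of $Y$, let $K\subset J$ be nontrivial. Then $v(K)\leq v(J)$
if $K$ and $J$ are of the same kind, and $v(K)\leq f(v(J))$ otherwise. By
repeated use of \eqref{eq:P}, $\xi_{v(J)}$ restricts to a multiple of
$\xi_{v(K)}$. Restricting further to $K$ gives $L_J|_K\subset L_K$.
\end{proof}

The vectors of a stable plane-tree satisfy \eqref{eq:P}. Indeed, the
restriction in question is zero unless $v$ is split and $w=f(v)$, and in that
case {\sc (seams)} applies. The two lemmas therefore define a map
\[
\Phi\colon\Mn\to Y,\qquad \Phi(C)_J:=\bC\xi_{v(J)}|_J.
\]

\begin{lemma}\label{lem:bij}
$\Phi$ is a bijection.
\end{lemma}

\begin{proof}
Given $L\in Y$, grow two trees of brackets, $T_s$ from the root $I$ and $T_b$
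from the root $I\sqcup P$, by the following rule: \emph{the children of a
nontrivial bracket $J$ are the clusters of a generator of $L_J$.} The
children are proper subsets of $J$ by \eqref{eq:cluster}. They partition $J$
in the first tree, and they partition the marked points of $J$ in the second.
So the process ends, with one leaf $\{i\}$ of $T_s$ for each $i\in I$ and one
leaf $\{p,\ell(p)\}$ of $T_b$ for each $p\in P$. Every interior vertex of
$T_s$ has at least two children.

Set $f(J):=J\cap I$, so that $f$ sends root to root. Suppose that $J$ is an
interior vertex of $T_b$ and that $f(J)$ is a vertex of $T_s$. There are two
cases.
\begin{itemize}
\item If $L_J|_{f(J)}=0$, then all lines of $J$ coincide, so every child $K$
has $f(K)=f(J)$. As children are proper subsets, there are at least two. Thus
$J$ is fused.
\item Otherwise $L_J|_{f(J)}=L_{f(J)}$ by \eqref{eq:Y}. For every child $K$,
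the set $f(K)$ is then a cluster of $L_{f(J)}$, that is, a child of $f(J)$.
Thus $J$ is split.
\end{itemize}
By induction from the root, we obtain a tree-pair. A generator of $L_J$
defines a screen at $J$, in which each child and each seam is placed where
its members are. These screens satisfy {\sc (distinct)} by the definition of
clusters, and {\sc (seams)} by the second case above. We have thus built a
stable plane-tree $\Psi(L)$.

The last assertion of Lemma~\ref{lem:distinct} gives $\Psi(\Phi(C))=C$, and
the uniqueness in Lemma~\ref{lem:extend} gives $\Phi(\Psi(L))=L$.
\end{proof}

\noindent
Note that the shapes $L_J$ with $J\subset I$ carry the same information as
$T_s$ with its screens. So $\pi$ is the forgetful map of \cite{BO} on all of
$\Mn$.

\subsection{The gluing charts are open immersions}

Fix a sliced tree-pair. Let $o(v)$ be the leaf reached from $v$ by repeating
the step $w\mapsto w^0$. For interior $v$, define a nonzero linear form $s_v$
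on $V_{J_v}$ by
\[
s_v(\xi):=\begin{cases}
\xi(o(v^1))-\xi(o(v))&\text{if $v$ is not split,}\\
s_{f(v)}\bigl(\xi|_{J_{f(v)}}\bigr)&\text{if $v$ is split.}
\end{cases}
\]
We use these forms to dehomogenize \eqref{eq:Y} on the open set
\[
U:=\bigl\{L\in Y\;\big|\;s_v(L_{J_v})\neq0\text{ for all interior }v,\quad
L_{J_{v(J)}}|_J\neq0\text{ for all nontrivial }J\bigr\}.
\]

\begin{lemma}\label{lem:chart}
$X$ is open in $\wt X$, and $\Phi\circ\varphi$ is an isomorphism from $X$
onto $U$. The sets $U$ of any two sliced tree-pairs meet.
\end{lemma}

\begin{proof}
The restriction maps are surjective, so $U$ contains $(\bC\xi|_J)_J$ for all
$\xi\in V_{I\sqcup P}$ outside finitely many proper subspaces. This proves
the last assertion.

Let $Z$ be the set of families $(\xi_v)$, indexed by the interior vertices,
that satisfy \eqref{eq:P} and $s_v(\xi_v)=1$ for all $v$. It is an affine
algebraic set, because the scalar in \eqref{eq:P} must be
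$s_w(\xi_v|_{J_w})$. Let $Z^\circ\subset Z$ be the open subset defined by
\eqref{eq:N}. Lemma~\ref{lem:extend} gives an isomorphism $Z^\circ\to U$,
whose inverse picks the generator of $L_{J_v}$ on which $s_v$ equals $1$.

\medskip

\noindent
{\bf Step 1:}
{\it The following formulas define an isomorphism $\wt X\to Z$:}
\begin{equation}\label{eq:xi}
\xi_\rho(i)=c_{i\rho},\qquad
\xi_\alpha(p)=c_{p\alpha},\qquad
\xi_\alpha(i)=h_\alpha c_{if(\alpha)}.
\end{equation}

\medskip

\noindent
First give the variables $(c,t,h)$ arbitrary values, subject to
\eqref{eq:slice} but not necessarily to \eqref{eq:H}. Let $u$ be a child of
$v$. By \eqref{eq:slice} and \eqref{eq:rec}, the functions \eqref{eq:xi}
satisfy
\begin{equation}\label{eq:read}
\xi_v(o(v))=0,\qquad \xi_v(o(u))=c_u,\qquad
\xi_\alpha|_{J_{f(\alpha)}}=h_\alpha\xi_{f(\alpha)}
\quad\text{for $f(\alpha)$ interior.}
\end{equation}
Since $c_{v^1}=1$, and $h_\alpha=1$ for split $\alpha$, it follows that
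$s_v(\xi_v)=1$ for all $v$. For interior $u$, consider the equation
\begin{equation}\label{eq:child}
\xi_v|_{J_u}=t_u\xi_u\quad\text{in }V_{J_u}.
\end{equation}
For each leaf $a\leq u$, \eqref{eq:rec} gives $\xi_v(a)=c_u+t_u\xi_u(a)$. So
\eqref{eq:child} always holds in $T_s$, and it always holds for the heights
in $T_b$. It remains to compare the abscissae when $u=\beta\in T_b$. If
$f(\beta)$ is a leaf, there is nothing to compare. Otherwise the two sides of
\eqref{eq:child} restrict on $J_{f(\beta)}$ to $g_\beta\xi_{f(\beta)}$ and
$t_\beta h_\beta\xi_{f(\beta)}$, by \eqref{eq:read} and by \eqref{eq:child}
for $T_s$. Therefore \emph{the equations \eqref{eq:child} are equivalent to
the coherences \eqref{eq:H}.} In particular, \eqref{eq:xi} maps $\wt X$ to
$Z$.

Conversely, take $(\xi_v)\in Z$. Represent $\xi_v$ by the function that
vanishes at $o(v)$, and also at $o(f(v))$ if $v\in T_b$. Define $c_u$,
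$h_\alpha$ and $t_u$ by \eqref{eq:read} and \eqref{eq:child}. This is
possible by \eqref{eq:P}, and these numbers are linear functions of
$(\xi_v)$. From $o(v^0)=o(v)$ and $s_v(\xi_v)=1$ we get \eqref{eq:slice}, as
well as $h_\alpha=1$ for split $\alpha$. For a leaf $a$ below an interior
child $u$ of $v$, comparing the values of \eqref{eq:child} at $a$ and at
$o(u)$ gives $\xi_v(a)=c_u+t_u\xi_u(a)$. By induction, $\xi_v(a)=c_{av}$ for
every leaf $a\leq v$. Together with the last equation of \eqref{eq:read},
this is \eqref{eq:xi}. By the equivalence above, \eqref{eq:H} holds.

We have found mutually inverse polynomial maps. They are isomorphisms, since
$\wt X$ is reduced by Lemma~\ref{lem:toric} below, whose proof uses only
\eqref{eq:H}.

\medskip

\noindent
{\bf Step 2:}
{\it This isomorphism takes $X$ onto $Z^\circ$, and the composite
$X\to Z^\circ\to U$ is $\Phi\circ\varphi$.}

\medskip

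\noindent
Fix $(c,t)\in\wt X$, with image $(\xi_v)\in Z$. If $a\leq u<v$ and $u$
survives, then $c_{av}=c_{uv}$ by \eqref{eq:rec}. Hence, for every surviving
interior vertex $v$, the vector of the screen of $\varphi(c,t)$ at $v$ is
$\xi_v$. Contraction does not change the brackets of the surviving vertices.
So the vertex $v'(J)$ that the contracted tree-pair assigns to $J$ is the
lowest surviving vertex $\geq v(J)$. By \eqref{eq:child},
\[
\xi_{v'(J)}|_J=t_{[v(J),v'(J))}\cdot\xi_{v(J)}|_J,
\qquad\text{where }t_{[v(J),v'(J))}\neq0.
\]
By Lemmas~\ref{lem:glue} and \ref{lem:distinct}, $\varphi(c,t)$ is therefore
stable exactly when $(\xi_v)\in Z^\circ$. In that case
$\Phi(\varphi(c,t))_J=\bC\xi_{v(J)}|_J$, as required.
\end{proof}

\subsection{The local models are normal toric complete intersections}

\begin{lemma}\label{lem:toric}
For every sliced tree-pair, the scheme $\wt X$ is a normal affine toric
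variety and a complete intersection.
\end{lemma}

\begin{proof}
{\bf Step 1:}
{\it Let $M\subset\Lambda$ be as in {\rm (F1)}, write $\chi^m$ for the
monomials of $\bC[M]$, and fix $g\in M$. Then
$\bC[M][t,h]/(th-\chi^g)\cong\bC[M']$, where $M'$ is again as in
{\rm (F1)}. The isomorphism takes $t$, $h$ and each $\chi^m$ to monomials.}

\medskip

\noindent
Set
\[
M':=\{(m,k)\in\Lambda\oplus\bZ\mid m\in M\text{ and }m+kg\in M\}.
\]
This monoid is saturated because $M$ is. Its elements are the pairs $(m,k)$
with $m\in M$, $k\geq0$, and the pairs $(m+kg,-k)$ with $m\in M$, $k\geq1$.
In particular, it is finitely generated. The quotient ring is spanned by the
elements $\chi^mh^k$ with $k\geq0$ and $\chi^mt^k$ with $k\geq1$. The
homomorphism
\[
\chi^m\mapsto\chi^{(m,0)},\qquad h\mapsto\chi^{(0,1)},\qquad
t\mapsto\chi^{(g,-1)}
\]
takes this spanning family bijectively to the monomial basis of $\bC[M']$, so
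it is an isomorphism.

\medskip

\noindent
{\bf Step 2:}
{\it We build $\wt X$ from affine space.}

\medskip

\noindent
We use the presentation \eqref{eq:H}. Let $B$ be the set of non-root vertices
$\beta$ of $T_b$ with $f(\beta)$ interior; these index the nontrivial
equations. Start with the polynomial ring in all variables other than the
$t_\beta$ and $h_\beta$ with $\beta\in B$. Now adjoin the variables and the
equation of each $\beta\in B$ in turn, from the top of the tree downward. At
each stage $g_\beta$ is a monomial in the ring already built. If $\beta$ is
split, we adjoin $t_\beta$ with $t_\beta=g_\beta$, which does not change the
ring. If $\beta$ is fused, we adjoin $t_\beta$ and $h_\beta$ with
$t_\beta h_\beta=g_\beta$, and Step 1 applies. By (F1), $\wt X$ is a normal
affine toric variety.

A split step adds one variable and one equation, and preserves the dimension.
A fused step adds two variables and one equation, and raises the rank of the
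monoid, hence the dimension, by one. So the codimension of $\wt X$ equals the
number of equations.
\end{proof}

\begin{example}
Take $\bn=(4,0)$. Let the root of $T_b$ be fused, with two fused children
$\beta_1,\beta_2$, each of which has two split children carrying one marked
point apiece. All the $c_u$ are fixed by the slice, so Step 2 starts from
$\bC[h]$, where $h$ is the variable of the root. The vertices
$\beta_1,\beta_2$ contribute $t_1h_1=h$ and $t_2h_2=h$, and the gluing
parameters of both children of $\beta_j$ equal $h_j$. Thus $\wt X$ is the
quadric cone $\{t_1h_1=t_2h_2\}\subset\bC^4$ mentioned in the introduction.
\tri
\end{example}

\begin{thebibliography}{CGK}

\bibitem[B1]{B1}
N.~Bottman, \emph{2-associahedra}, arXiv:1709.00119.

\bibitem[B2]{B2}
N.~Bottman, \emph{Moduli spaces of witch curves topologically realize the
2-associahedra}, arXiv:1712.01194.

\bibitem[BO]{BO}
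N.~Bottman and A.~Oblomkov, \emph{A compactification of the moduli space of
marked vertical lines in $\bC^2$}, arXiv:1910.02037.

\bibitem[CGK]{CGK}
L.~Chen, A.~Gibney and D.~Krashen, \emph{Pointed trees of projective spaces},
J. Algebraic Geom. \textbf{18} (2009), 477--509.

\bibitem[CLS]{CLS}
D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in
Mathematics \textbf{124}, Amer. Math. Soc., 2011.

\bibitem[DP]{DP}
C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace
arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem[FM]{FM}
W.~Fulton and R.~MacPherson, \emph{A compactification of configuration
spaces}, Ann. of Math. (2) \textbf{139} (1994), 183--225.

\bibitem[MW]{MW}
S.~Ma'u and C.~Woodward, \emph{Geometric realizations of the multiplihedra},
Compos. Math. \textbf{146} (2010), 1002--1028.

\bibitem[N]{N}
H.~Nakajima, \emph{Affine torus embeddings which are complete intersections},
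T\^ohoku Math. J. \textbf{38} (1986), 85--98.

\end{thebibliography}

\end{document}
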